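\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newcommand{\rw}{\mathbf{rw}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The Exact Rank-width of Dense Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Lee and Oum proved that the rank-width of the random graph $G(n,p)$ is $\lceil\frac n3\rceil-O(1)$ for constant $p$, and $\lceil\frac n3\rceil-o(n)$ for $\frac1n\ll p\le\frac12$. We identify both error terms. Asymptotically almost surely,
(i) for every constant $p\in(0,1)$, the rank-width equals $\lceil\frac{n-D(p)}3\rceil$ for an explicit integer $D(p)$, and
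(ii) for $\frac1n\ll p\le\frac12$, it equals
$\frac n3-\frac{\lambda}{3p}-(\frac13+o(1))\sqrt{\lambda\ln(np)/(np^3)}+O(1)$, where $\lambda=\ln\frac32$.
In particular, almost all graphs on $n$ vertices have rank-width exactly $\lceil\frac{n-4}3\rceil$.
\end{abstract}

\section{Introduction}

The \emph{rank-width} $\rw(G)$ of a graph $G$, due to Oum and Seymour~\cite{OS}, is small when the vertex set of $G$ can be split recursively along cuts of small rank over the binary field. No graph on $n$ vertices has rank-width more than $\lceil n/3\rceil$. This paper determines how far a random graph falls below that bound.

Let $G(n,p)$ be the random graph on $n$ labelled vertices whose edges are present independently with probability $p$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

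Our formula for constant $p$ involves three numbers $\gamma_1,\gamma_2,\gamma_3$. Let $\gamma_1=\frac23$, and let $\gamma_2\approx0.69877$ and $\gamma_3\approx0.75798$ be the respective zeros in $(\frac23,1]$ of the increasing functions
\begin{align*}
\varphi_2(q)&=q\log(3q)-(q-\tfrac13)\log(3q-1)+\tfrac13\log15-2,\\
\varphi_3(q)&=2(1-q)+q\log(3q)-(q-\tfrac23)\log(q-\tfrac23)+\tfrac13\log15-3.
\end{align*}
For an integer $s\ge0$, put
\[
q_s=\begin{cases}(1-p)^s&\text{if }p\le\frac12,\\ p^{s+1}+(1-p)^{s+1}&\text{if }p>\frac12,\end{cases}
\]
and define
\[
D(p)=\max\bigl(\{4\}\cup\{s+t:\ s\ge0,\ t\in\{1,2,3\},\ q_s\ge\gamma_t\}\bigr).
\]

\begin{THM}\label{main}
Let $\lambda=\ln\frac32$. Each of the following holds a.a.s.
\begin{enumerate}[(i)]
\item For every constant $p\in(0,1)$,
\[\rw(G(n,p))=\Bigl\lceil\frac{n-D(p)}{3}\Bigr\rceil.\]
\item For $\frac1n\ll p\le\frac12$,
\[
\rw(G(n,p))=\frac n3-\frac{\lambda}{3p}-\Bigl(\frac13+o(1)\Bigr)\sqrt{\frac{\lambda\ln(np)}{np^3}}+O(1),
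\]
where the constant in $O(1)$ is absolute.
\end{enumerate}
\end{THM}

Part (i) has no exceptional values of $p$: it also holds at the points where $D$ jumps. Part (ii) gives the rank-width up to an additive constant whenever $p\ge(\ln n/n)^{1/3}$. Complementing a graph changes its rank-width by at most one, so (ii) also covers $p>\frac12$, with $1-p$ in place of $p$.

The closest earlier work is that of Lee, Lee and Oum~\cite{LLO}, who obtained $\lceil\frac n3\rceil-O(1)$ in case (i) and $\lceil\frac n3\rceil-o(n)$ in case (ii); see also Mare\v cek~\cite{Mar} for the order of magnitude at $p=\frac12$. The proof in~\cite{LLO} leaves thirteen possible values when $p=\frac12$. For small $p$ it bounds $\frac n3-\rw(G(n,p))$ from above by about $8.7/p$, and we show that the truth is about $0.135/p$. We know of no later improvement in these ranges, and the estimate $\frac n3-O(1)$ is the one quoted in recent work on graph states~\cite{CGLM,HMPC}. Lee, Lee and Oum also proved that $\rw(G(n,c/n))$ is linear in $n$ for every $c>1$. Do, Erde and Kang~\cite{DEK} gave explicit bounds for $c$ close to $1$, and showed that the rank-width is $\Theta(\varepsilon^3n)$ when $np=1+\varepsilon$ with $n^{-1/3}\ll\varepsilon\ll1$. We add nothing near $c=1$, but for large $c$ we obtain three terms of the linear coefficient.

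\begin{COR}\label{cor}
\leavevmode
\begin{enumerate}[(i)]
\item If $p\in[0.13,0.91]$ is constant, then a.a.s.\ $\rw(G(n,p))=\lceil\frac{n-4}3\rceil$.
\item Let $\Delta(c)=\sqrt{\lambda c^{-3}\ln c}$ and $r(c)=\frac13\bigl(1-\frac\lambda c-\Delta(c)\bigr)$. For every $\eta>0$ and every sufficiently large constant $c$, a.a.s.
\[|\rw(G(n,c/n))-r(c)n|\le\eta\Delta(c)n.\]
\end{enumerate}
\end{COR}
\begin{proof}
In the range of (i) we have $q_2<\gamma_3$, $q_3<\gamma_2$ and $q_4<\gamma_1$, so $D(p)=4$.

For (ii), changing the edges at one vertex changes the rank-width by at most one. By Azuma's inequality, the rank-width is a.a.s.\ within $\omega\sqrt n$ of its mean whenever $\omega\to\infty$. If (ii) fails, there are therefore $c_j\to\infty$ and arbitrarily large $n_j$ for which the mean differs from $r(c_j)n_j$ by at least $\eta\Delta(c_j)n_j/2$. Taking an increasing sequence $n_j\ge\max(2c_j,\,j\Delta(c_j)^{-2})$ contradicts Theorem~\ref{main}(ii).
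\end{proof}

The argument of~\cite{LLO} examines one balanced cut of a rank-decomposition. We examine the three cuts at a central node together, so that $n-3\rw(G)$ becomes, up to rounding, the total dimension of three kernels. Every vector in these kernels has either very small or linear weight. The vectors of small weight account for the number $s$ in the definition of $D(p)$, and for the two correction terms in (ii). The vectors of linear weight account for $t$.

\section{Preliminaries}

Let $G$ be a simple graph on a set $V$ of $n\ge3$ vertices, with adjacency matrix $M$ over $\F$. The \emph{cutrank} $\rho(A)$ of $A\subseteq V$ is the rank of the submatrix $M[V\setminus A,A]$. A \emph{rank-decomposition} is a tree whose leaves are the elements of $V$ and whose other nodes have degree $3$. Each edge of the tree splits $V$ into two sets of equal cutrank, and the \emph{width} of the decomposition is the largest of these cutranks. The rank-width of $G$ is the least width of a rank-decomposition.

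The \emph{weight} $|x|$ of $x\in\F^V$ is the size of its support. For a subspace $U$ of $\F^V$, let $\supp U$ be the union of the supports of its vectors, and let
\[\sigma(U)=\supp U\cup\supp(MU).\]
When $\dim U=1$, this is a local set in the terminology of graph states; see~\cite{CP}. For $A\subseteq V$, put
\[K(A)=\{x\in\F^V:\ \supp x\subseteq A,\ \supp Mx\subseteq A\}.\]
Then $\dim K(A)=|A|-\rho(A)$, and $U\subseteq K(A)$ if and only if $\sigma(U)\subseteq A$.

Our first lemma reduces rank-width to partitions into three sets. Kashyap and Thangaraj~\cite{KT} use the subcodes on the three branches at a node in a similar way, to study the tree-width of codes.

\begin{LEM}\label{three}
\leavevmode
\begin{enumerate}[(i)]
\item There is a partition $(A_1,A_2,A_3)$ of $V$ with $|A_i|\le n/2$ and $\rho(A_i)\le\rw(G)$ for all $i$.
\item Let $U_1,U_2$ be subspaces of $\F^V$ and let $k=\lceil(n-\dim U_1-\dim U_2)/3\rceil$. If $\sigma(U_1)$ and $\sigma(U_2)$ are disjoint and have size at most $k$, then $\rw(G)\le k$. In particular, $\rw(G)\le\lceil n/3\rceil$.
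\end{enumerate}
\end{LEM}
\begin{proof}
For (i), take an optimal rank-decomposition and a centroid of it, that is, a node none of whose branches contains more than half of the leaves.

For (ii), put $U_3=\{0\}$. As $\sum_i(k+\dim U_i)\ge n$, we can partition $V$ into sets $A_i\supseteq\sigma(U_i)$ with $|A_i|\le k+\dim U_i\le2k$. Then $\rho(A_i)\le k$. Split each $A_i$ into two sets of size at most $k$, and continue splitting arbitrarily. In the resulting decomposition, one side of every edge is either some $A_i$ or a set of size at most $k$.
\end{proof}

From now on $G=G(n,p)$, $\bar p=\min(p,1-p)$ and $\theta=1-2p$. For a fixed subspace $U$, the events $v\notin\sigma(U)$ for $v\notin\supp U$ are independent. By the orthogonality of characters, each has probability
\[q(U)=\frac1{|U|}\sum_{x\in U}\theta^{|x|}.\]
For $p\le\frac12$, part (i) of the next lemma is equivalent to \cite[Proposition~3.1]{LLO}.

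\begin{LEM}\label{qU}
Let $U$ be a subspace of dimension $s$.
\begin{enumerate}[(i)]
\item We have $q(U)\le q_s$. Equality holds for the space of all vectors on $s$ coordinates if $p\le\frac12$, and for the space of all even-weight vectors on $s+1$ coordinates if $p>\frac12$.
\item If $p\le\frac14$ and $|\supp U|=s+j\le2/p$, then $q(U)\le e^{-ps}-e^{-8}pj$.
\end{enumerate}
\end{LEM}
\begin{proof}
Choose a set $I$ of $s$ coordinates such that the restriction $x\mapsto x_I$ is a bijection from $U$ to $\F^I$. If $p\le\frac12$, then $\theta^{|x|}\le\theta^{|x_I|}$. If $p>\frac12$, then $\theta<0$, so $\theta^{|x|}\le\theta^{w}$, where $w$ is the least even integer that is at least $|x_I|$. Averaging over $x$ shows that $q(U)$ is at most its value for the space named in (i). That value is $q_s$, the probability that a vertex is adjacent to none of $s$ given vertices, respectively to all or none of $s+1$ given vertices.

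In (ii) we have $\theta\ge e^{-4p}$, and so
\[\theta^{|x_I|}-\theta^{|x|}\ge2p\,(|x|-|x_I|)\,\theta^{|x|}\ge2e^{-8}p\,(|x|-|x_I|).\]
The average of $|x|-|x_I|$ over $U$ is $j/2$.
\end{proof}

Call a set $A\subseteq V$ \emph{small} if $|A|\le n/3+6/\bar p$.

\begin{PROP}\label{structure}
There is an absolute constant $\varepsilon>0$ such that the following hold a.a.s.\ whenever $n\bar p\to\infty$.
\begin{enumerate}[(i)]
\item For every $A$ with $|A|\le0.42n$, each vector of $K(A)$ has weight less than $1/\bar p$ or more than $\varepsilon n$. The vectors of the first kind form a subspace $L(A)$ of codimension at most $6$ in $K(A)$, and $|\supp L(A)|\le2/\bar p$.
\item There is a partition of $V$ into small sets $A_1,A_2,A_3$ such that
\[n-3\rw(G)\le\dim K(A_1)+\dim K(A_2)+\dim K(A_3).\]
\end{enumerate}
\end{PROP}
\begin{proof}
Let $\varepsilon\le0.01$, and fix $x$ with $1/\bar p\le|x|\le\varepsilon n$. The entries of $Mx$ outside $\supp x$ are independent, and each equals $1$ with probability $(1-\theta^{|x|})/2\ge(1-e^{-2})/2>0.432$. By Hoeffding's inequality, $\PP(|Mx|\le0.42n)\le\exp(-2(0.007)^2n)$. For sufficiently small $\varepsilon$, a union bound over $x$ proves the first assertion.

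Since $2/\bar p\le\varepsilon n$ for large $n$, the set $L(A)$ is closed under addition. The average weight in a subspace is half the size of its support, so $|\supp L(A)|\le2/\bar p$. If the codimension exceeds $6$, then $K(A)$ contains a $7$-dimensional space $U$ whose nonzero vectors all have weight more than $\varepsilon n$. Such a space has $q(U)\le2^{-7}+e^{-2\varepsilon n\bar p}=2^{-7+o(1)}$. The expected number of such pairs $(A,U)$ is therefore at most
\[2^n\cdot2^{7\cdot0.42n}\cdot2^{-7\cdot0.58n+o(n)}=o(1).\]
This proves (i), and shows that $\dim K(A)\le2/\bar p+6=o(n)$ when $|A|\le0.42n$.

For (ii), take the partition of Lemma~\ref{three}(i). Suppose that $|A_i|>0.42n$, and let $A'\subseteq A_i$ have size $\lfloor0.42n\rfloor$. Then
\[\rho(A_i)\ge\rho(A')-|A_i\setminus A'|\ge0.34n-o(n)>\lceil n/3\rceil,\]
which is impossible. Hence $|A_i|\le\rw(G)+\dim K(A_i)\le n/3+2/\bar p+7$, and $A_i$ is small. Summing the first of these two inequalities over $i$ completes the proof.
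\end{proof}

\section{Rank-width of dense random graphs}

In this section $p\in(0,1)$ is constant, and implied constants may depend on $p$. We prove the lower bound of Theorem~\ref{main}(i) by a first moment argument and the upper bound by a second moment argument. Both rest on an estimate for the distribution of $MX$. Character sums are a standard tool for such estimates; see Wood~\cite{Wood}, and Xiang~\cite{Xiang} for a closely related bound.

The \emph{minimum weight} of a matrix $X$ over $\F$ is the minimum of $|Xc|$ over nonzero vectors $c$. A matrix is \emph{alternating} if it is symmetric with zero diagonal.

\begin{LEM}\label{local}
Fix $t\ge1$. Let $M$ be the adjacency matrix of $G(N,p)$, and let $X,Y$ be $N\times t$ matrices such that $X$ has minimum weight at least $\ln^2N$. Then, uniformly in $X$ and $Y$,
\[
\PP(MX=Y)=\begin{cases}(1+o(1))\,2^{-tN+t(t+1)/2}&\text{if $X^\top Y$ is alternating,}\\0&\text{otherwise.}\end{cases}
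\]
\end{LEM}
\begin{proof}
Let $\mathcal Y$ be the space of all $Y$ with $X^\top Y$ alternating. It contains $MX$, and it has dimension $tN-t(t+1)/2$ because $X$ has rank $t$.

Deleting fewer than $\ln^2N$ rows does not lower the rank of $X$. So we can greedily find $m=\lfloor(\ln^2N)/t\rfloor$ disjoint sets $B_1,\dots,B_m$ of $t$ vertices, each indexing $t$ independent rows. Let $\Pi_j$ be the set of vertex pairs meeting $B_j$. Suppose that a graph with all its edges in $\Pi_j$ has $MX=0$. The rows of this equation outside $B_j$ show that no edge leaves $B_j$, and the rows in $B_j$ then show that there are no edges at all. As $|\Pi_j|=\dim\mathcal Y$, the map $M\mapsto MX$ is an isomorphism from $\F^{\Pi_j}$ to $\mathcal Y$.

For each character $\chi$ of $\mathcal Y$ there is a set $\Gamma_\chi$ of pairs with $\chi(MX)=(-1)^{|\Gamma_\chi\cap E(G)|}$, and then $\EE\chi(MX)=\theta^{|\Gamma_\chi|}$. By the isomorphism above, $\chi\mapsto\Gamma_\chi\cap\Pi_j$ is a bijection onto the subsets of $\Pi_j$. Every pair lies in at most two of the sets $\Pi_j$, so the AM--GM inequality gives
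\[
\sum_\chi|\theta|^{|\Gamma_\chi|}\le\sum_\chi\frac1m\sum_{j=1}^m|\theta|^{m|\Gamma_\chi\cap\Pi_j|/2}\le\bigl(1+|\theta|^{m/2}\bigr)^{tN}=1+o(1).
\]
The trivial character contributes $1$ to this sum. Fourier inversion now gives $\PP(MX=Y)=(1+o(1))/|\mathcal Y|$ for all $Y\in\mathcal Y$.
\end{proof}

We also need a conditional form. Let $S$ be a set of at most $N/2$ vertices, and suppose that $X$ has minimum weight at least $\ln^2N$ after the rows in $S$ are deleted. Once the edges meeting $S$ are given, the equation $MX=Y$ implies an equation of the same form for the graph $G-S$. Hence
\begin{equation}\label{cond}
\PP(MX=Y\mid\text{the edges meeting }S)=O\bigl(2^{-t(N-|S|)}\bigr).
\end{equation}

\begin{PROP}\label{denselower}
A.a.s.\ $n-3\rw(G)\le D(p)$.
\end{PROP}
\begin{proof}
There are polynomially many subspaces $U$ with $|\supp U|\le2/\bar p$. By Hoeffding's inequality, a.a.s.\ they all satisfy
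\begin{equation}\label{typical}
|\sigma(U)|\ge(1-q(U))n-n^{2/3}.
\end{equation}
If two of them are nonzero and have disjoint supports, then each vertex outside these supports lies in both sets $\sigma(\cdot)$ with probability at least $\bar p^2$, independently. So a.a.s.\ the two sets intersect, for every such pair.

Take the partition in Proposition~\ref{structure}(ii). By the previous paragraph, we may assume that $L(A_2)=L(A_3)=\{0\}$. Put $L=L(A_1)$ and $s=\dim L$. Let $t_i$ be the codimension of $L(A_i)$ in $K(A_i)$, ordered so that $t_2\ge t_3$, and let $t=t_1+t_2+t_3$. We must show that $s+t\le D(p)$. Since $\sigma(L)\subseteq A_1$, inequality~\eqref{typical} and Lemma~\ref{qU} give $q_s\ge\frac23$.

For a triple $\mathbf r=(r_1,r_2,r_3)$ of nonnegative integers with sum $r\ge1$, for $q\in[\frac23,1]$, and for $\mathbf z\in(0,1]^3$, define
\begin{multline*}
\Phi(q,\mathbf r,\mathbf z)=2r_1(1-q)+q\log\Bigl(1+\sum_{i=1}^3(4^{r_i}-1)z_i\Bigr)\\
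-(q-\tfrac23)\log z_1-\tfrac13\log(z_2z_3)-r.
\end{multline*}

\emph{Claim. Fix $q,\mathbf r,\mathbf z$ with $\Phi(q,\mathbf r,\mathbf z)<0$. Then the probability that $q_s\le q$ and $t_i\ge r_i$ for all $i$ is $o(1)$.}

Fix one of the polynomially many possibilities for $L$, with $q_s\le q$, and expose the edges meeting $\supp L$. This determines $\sigma(L)$. By~\eqref{typical} we may fix a set $F\subseteq\sigma(L)$ of size $(1-q)n+o(n)$. If $t_i\ge r_i$, choose $r_i$ vectors of $K(A_i)$ that are independent modulo $L(A_i)$. Together these vectors form an $n\times r$ matrix $X$ of minimum weight more than $\varepsilon n$. Put $Y=MX$.

Each row of $(X,Y)$ consists of three blocks of lengths $2r_1,2r_2,2r_3$, and block $i$ vanishes outside $A_i$. A row in $F$ thus has $4^{r_1}$ possible values. Every row outside $F$ has at most one nonzero block. Among these rows, the first block is nonzero at most $(q-\frac23)n+o(n)$ times, and each other block at most $n/3+o(n)$ times. Weighting each row with nonzero block $i$ by $z_i$, we see that the number of pairs $(X,Y)$ of this form is at most
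\[
4^{r_1|F|}\Bigl(1+\sum_i(4^{r_i}-1)z_i\Bigr)^{n-|F|}z_1^{-(q-2/3)n-o(n)}(z_2z_3)^{-n/3-o(n)}.
\]
By~\eqref{cond}, the probability that $MX=Y$ for one of them with $X$ of minimum weight more than $\varepsilon n$ is at most $2^{\Phi n+o(n)}$. This proves the claim.

Direct substitution gives the following bounds.
\[
\begin{array}{c|c|c|c}
q&\mathbf r&\mathbf z&\text{upper bound on }\Phi\\\hline
1&(3,0,0)&(1/126,\ 1,\ 1)&-0.089\\
1&(2,2,1)&(4/15,\ 4/15,\ 1)&-0.143\\\hline
7/8&(2,2,0)&(1/24,\ 1/15,\ 1)&-0.024\\
7/8&(2,1,1)&(2/15,\ 1,\ 1)&-0.120\\
7/8&(1,2,1)&(1,\ 4/15,\ 1)&-0.087\\
7/8&(0,2,2)&(1,\ 1/10,\ 1/10)&-0.035\\\hline
7/9&(2,0,0)&(1/90,\ 1,\ 1)&-0.216\\
7/9&(1,1,1)&(1/3,\ 1,\ 1)&-0.046\\
7/9&(0,2,1)&(1,\ 4/15,\ 1)&-0.031\\\hline
7/10&(1,0,0)&(1/60,\ 1,\ 1)&-0.153\\
7/10&(0,1,1)&(1,\ 1,\ 1)&-0.034
\end{array}
\]
Moreover, for $q\in(\frac23,1]$,
\begin{align}
\Phi\bigl(q,(0,2,0),(1,\tfrac1{15(3q-1)},1)\bigr)&=\varphi_2(q),\label{tight2}\\
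\Phi\bigl(q,(1,2,0),(q-\tfrac23,\tfrac1{15},1)\bigr)&=\varphi_3(q).\label{tight3}
\end{align}
Only finitely many values of $s$ are possible, so the argument below uses the claim finitely many times.

At $q=1$ the function $\Phi$ is symmetric in the three indices. The first two rows of the table therefore show that $t_i\le2$ for all $i$ and that $t\le4$. If $t\le1$, then $s+t\le D(p)$ because $q_s\ge\gamma_1$.

Suppose that $t=2$ and $q_s<\gamma_2$. As $\gamma_2<7/10$, the table leaves only $(t_1,t_2,t_3)=(0,2,0)$, and this is excluded by~\eqref{tight2} with $q\in(q_s,\gamma_2)$. Suppose that $t=3$ and $q_s<\gamma_3$. As $\gamma_3<7/9$, the table leaves only $(1,2,0)$, and this is excluded by~\eqref{tight3} with $q\in(q_s,\gamma_3)$. Thus $q_s\ge\gamma_t$, and so $s+t\le D(p)$, when $t\in\{2,3\}$.

Finally let $t=4$. If $s=0$, we are done. Otherwise the table gives $q_s>7/8$. Lemma~\ref{qU}(i), applied to the sum of two extremal spaces with disjoint supports, gives $q_{2s}\ge q_s^2$. Hence $q_{s+1}\ge q_{2s}>49/64>\gamma_3$, and $s+4=(s+1)+3\le D(p)$.
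\end{proof}

For the upper bound we must find solutions of $MX=Y$ with prescribed rows. Mosheiff, Resch, Ron-Zewi, Silas and Wootters~\cite{MRRSW} showed that a random linear code contains a matrix with a given row distribution when all linear images of that distribution have enough entropy. The next lemma is an analogue for adjacency matrices, with a margin small enough to handle the jumps of $D$.

Suppose that $N$ vertices are partitioned into classes. By a \emph{type} we mean an orbit $\cP$ of pairs $(X,Y)$ of $N\times t$ matrices under the row permutations that preserve the classes. We regard the rows of $(X,Y)$ as vectors in $\F^{2t}$. For a $t\times r$ matrix $T$ of rank $r$, the set $\cP_T=\{(XT,YT):(X,Y)\in\cP\}$ is again a type, and every fibre of the map $\cP\to\cP_T$ has size $|\cP|/|\cP_T|$.

\begin{LEM}\label{second}
Fix $t\ge1$ and $c>0$. Let $\cP$ be a type such that
\begin{enumerate}[(a)]
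\item $X^\top Y=0$ for $(X,Y)\in\cP$,
\item in some class, the zero row and each of the $2t$ unit rows occur at least $cN$ times, and
\item $\log|\cP_T|\ge rN+N^{1/4}$ for every $r\ge1$ and every $t\times r$ matrix $T$ of rank $r$.
\end{enumerate}
Then the adjacency matrix $M$ of $G(N,p)$ satisfies $MX=Y$ for some $(X,Y)\in\cP$ with probability $1-o(1)$, uniformly in $\cP$.
\end{LEM}
\begin{proof}
Let $Z$ be the number of solutions in $\cP$. By (b), each $X$ has minimum weight at least $cN$. Lemma~\ref{local} gives $\EE Z=(1+o(1))|\cP|\,2^{-tN+t(t+1)/2}$. It suffices to prove that $\EE Z^2\le(1+o(1))(\EE Z)^2$.

Put $w_j=(2t)^{t-j}\ln^2N$ for $0\le j\le t$. To each ordered pair $P=(X,Y)$, $P'=(X',Y')$ of members of $\cP$, assign a largest set $J\subseteq\{1,\dots,t\}$ such that $[X\ X'_J]$ has minimum weight at least $w_{|J|}$. Here $X'_J$ consists of the columns of $X'$ indexed by $J$; the empty set always qualifies.

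First consider the pairs with $|J|=t$. By Lemma~\ref{local}, the probability that both $P$ and $P'$ are solutions is $(1+o(1))2^{-2tN+t(2t+1)}$ if the matrix $\Omega=X^\top Y'+Y^\top X'$ vanishes, and is zero otherwise. We show that $\Omega$ is asymptotically uniform in $\F^{t\times t}$ when $P$ is fixed and $P'$ is uniform in $\cP$.

A nonzero linear functional of $\Omega$ has the form $\sum_v\beta(P_v,P'_v)$, where $P_v,P'_v$ are the rows at $v$ and $\beta$ is a nonzero bilinear form on $\F^{2t}$. Choose unit rows $e,e'$ with $\beta(e,e')=1$. In the class given by (b), fix $\lfloor cN/4\rfloor$ disjoint pairs $(u_i,v_i)$ with $P_{u_i}=0$ and $P_{v_i}=e$. Reveal $P'$ on these pairs one at a time. Each satisfies $\{P'_{u_i},P'_{v_i}\}=\{0,e'\}$ with conditional probability at least $c^2/4$, so with probability $1-o(1)$ some pair does. Swapping the two rows of $P'$ at the first such pair is an involution that changes the value of the functional. Thus every nonzero functional has bias $o(1)$, and $\Omega=0$ with probability $2^{-t^2}+o(1)$. The pairs with $|J|=t$ therefore contribute at most
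\[(1+o(1))\,|\cP|^2\,2^{-t^2}\,2^{-2tN+t(2t+1)}=(1+o(1))(\EE Z)^2.\]

Now consider the pairs with $r=t-|J|\ge1$. For each $j\notin J$, some nontrivial combination of the columns of $[X\ X'_{J\cup\{j\}}]$ has weight less than $w_{|J|+1}$, and it must use column $j$ of $X'$. Hence
\[X'T=XC+E,\]
where $T$ and $C$ are $t\times r$ matrices, $T$ has rank $r$, and the set $S$ of nonzero rows of $E$ has size at most $tw_{|J|+1}=w_{|J|}/2$. There are $2^{O(\ln^3N)}$ choices for $(J,T,C,E)$.

Fix these and $P$, and expose the edges meeting $S$. This determines $ME$. If $P$ and $P'$ are both solutions, then $Y'T=YC+ME$. So $(X'T,Y'T)$ is determined, and at most $|\cP|/|\cP_T|$ candidates $P'$ remain. For each candidate to which $J$ is assigned, the matrix $[X\ X'_J]$ has minimum weight at least $w_{|J|}/2\ge\ln^2N$ outside $S$. By~\eqref{cond}, the conditional probability that $P$ and $P'$ are both solutions is $O(2^{-(2t-r)(N-|S|)})$. By (c), the total contribution of the pairs with $|J|<t$ is at most
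\[
2^{O(\ln^3N)}\,|\cP|^2\,2^{-2tN}\max_{r,T}\frac{2^{rN}}{|\cP_T|}=o\bigl((\EE Z)^2\bigr).\qedhere
\]
\end{proof}

\begin{PROP}\label{denseupper}
A.a.s.\ $\rw(G)\le\lceil(n-D(p))/3\rceil$.
\end{PROP}
\begin{proof}
Write $D(p)=s+t$, where either $(s,t)=(0,4)$, or $s\ge1$, $t\in\{1,2,3\}$ and $q_s\ge\gamma_t$. We find $s$ dimensions of small weight and then $t$ dimensions of linear weight.

If $t=4$, put $L=\{0\}$, $S=F=\emptyset$, $W=V$ and $N=n$. Otherwise, fix a large integer $m$ and take $m$ copies of the extremal $s$-dimensional space of Lemma~\ref{qU}(i), with disjoint supports. Let $S$ be the union of these supports, $W=V\setminus S$ and $N=|W|$. Expose the edges meeting $S$. For the $m$ copies $L$, the numbers $|\sigma(L)\cap W|$ are independent with distribution $\mathrm{Bin}(N,1-q_s)$. By the central limit theorem, each is at most $(1-\gamma_t)N-\sqrt N$ with probability at least some constant $c_0>0$ independent of $m$. So, except with probability $(1-c_0)^m$, we can choose a copy $L$ and a set $F$ with
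\[\sigma(L)\cap W\subseteq F\subseteq W,\qquad|F|=\bigl\lfloor(1-\gamma_t)N-\sqrt N\bigr\rfloor.\]
Since $m$ is arbitrary, it is enough to prove the proposition conditionally on this event. Put $q=1-|F|/N$. Then $q\ge\gamma_t+N^{-1/2}$ if $t\le3$, and $q=1$ if $t=4$.

Partition $W$ into a bounded number of classes, according to the neighborhood in $S$ and to membership of $F$. Let
\[(t_1,t_2)=(0,1),\ (0,2),\ (1,2),\ (2,2)\qquad\text{for } t=1,2,3,4,\text{ respectively}.\]
Split the $t$ columns into groups of sizes $t_1$ and $t_2$, and write $\F^t=T_1\oplus T_2$ accordingly. An \emph{$i$-row} is a nonzero row of $(X,Y)$ that vanishes outside the columns of group $i$ in both $X$ and $Y$. There are $m_i=4^{t_i}-1$ possible $i$-rows. Put $\alpha_1=q-\frac23-N^{-2/3}$ and $\alpha_2=\frac13-N^{-2/3}$, and define a type $\cP$ on $W$ as follows.
\begin{itemize}
\item In a class $Q\subseteq F$, each $1$-row occurs $|Q|/4^{t_1}$ times.
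\item In a class $Q\subseteq W\setminus F$, each $i$-row occurs $\alpha_i|Q|/(qm_i)$ times, for $i=1,2$.
\end{itemize}
These multiplicities are rounded down to even integers, and all remaining rows are zero. Condition (a) of Lemma~\ref{second} holds because the multiplicities are even. Condition (b) holds in a largest class outside $F$.

We turn to (c). Identify a subspace $T$ of $\F^t$ with a matrix whose columns are a basis of it. Let $h(T)=\sum_Q|Q|\,H_Q(T)$, where $H_Q(T)$ is the entropy, in bits, of the row of $(XT,YT)$ at a uniformly random vertex of $Q$. As $|\cP_T|$ is a product of multinomial coefficients, $\log|\cP_T|=h(T)-O(\log N)$. It therefore suffices to show that
\[\psi(T)=h(T)-(N+N^{1/3})\dim T\]
is nonnegative for every $T$.

The submodularity of entropy gives $\psi(T+T')+\psi(T\cap T')\le\psi(T)+\psi(T')$. So the sum of two minimizers of $\psi$ is a minimizer, and there is a unique largest one. The type $\cP$ is invariant under the action of $GL(T_1)\times GL(T_2)$ on columns, and hence so is this minimizer. If an invariant subspace contains $x_1+x_2$ with $x_i\in T_i$ and $x_2\ne0$, then it contains $T_2$, because either $t_1=0$ or $t_2=2$. Thus the only invariant subspaces are $\{0\}$, $T_1$, $T_2$ and $\F^t$, and we need only check these.

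Up to an error $O(N^{-2/3})$, we have
\[h(T_2)/N=q\log(3q)-(q-\tfrac13)\log(3q-1)+\tfrac13\log m_2,\]
and, when $t\ge3$,
\begin{align*}
h(\F^t)/N&=2t_1(1-q)+q\log q+(q-\tfrac23)\log\frac{m_1}{q-2/3}+\tfrac13\log135,\\
h(T_1)/N&=h(\F^t)/N-\tfrac13\log60.
\end{align*}
Both $\varphi_2'$ and $\varphi_3'$ exceed $\frac12$ on $(\frac23,1]$. The first expression is at least $\frac13\log12>1$ when $t=1$, and equals $2+\varphi_2(q)\ge2+\frac12N^{-1/2}$ when $t\ge2$. The second equals $3+\varphi_3(q)\ge3+\frac12N^{-1/2}$ when $t=3$, and $\frac13\log6075>4$ when $t=4$. The third exceeds $t-2=t_1$ by at least a positive constant, since $60<64$. This proves (c).

By Lemma~\ref{second} applied to $G[W]$, a.a.s.\ some $(X,Y)\in\cP$ satisfies $M[W,W]X=Y$. Extend $X$ and $Y$ by zero rows on $S$. The neighborhood in $W$ of a vertex of $S$ is a union of classes, and the rows of $X$ sum to zero in each class. Hence $MX=Y$.

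Let $U_1$ be spanned by $L$ and the first group of columns of $X$, and let $U_2$ be spanned by the second group. Their dimensions add up to $s+t$. The set $\sigma(U_1)$ lies in the union of $S$, $F$ and the positions of the $1$-rows, while $\sigma(U_2)$ is the set of positions of the $2$-rows. These sets are disjoint, and each has size at most $N/3-N^{1/3}+O(1)$. Lemma~\ref{three}(ii) completes the proof.
\end{proof}

Since rank-width is an integer, Propositions~\ref{denselower} and~\ref{denseupper} together prove Theorem~\ref{main}(i).

\section{Rank-width of sparse random graphs}

In this section $p\le\frac12$ and $d=np\to\infty$. Put
\[\delta=\sqrt{\frac{\lambda\ln d}{d}}.\]
Then $\delta\to0$, $1/p=o(\delta n)$, and $n\delta^2=\lambda(\ln d)/p\to\infty$. Theorem~\ref{main}(ii) says that there is an absolute constant $C$ such that, for every fixed $\eta\in(0,1)$, a.a.s.
\begin{equation}\label{goal}
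\frac{\lambda+(1-\eta)\delta}{p}-C\le n-3\rw(G)\le\frac{\lambda+(1+\eta)\delta}{p}+C.
\end{equation}
When distinguishing ranges of $p$, we may pass to subsequences. For $p>\frac14$, Lemma~\ref{three} and Proposition~\ref{structure} give $-2\le n-3\rw(G)\le42$, which implies~\eqref{goal}. So we assume that $p\le\frac14$.

By Proposition~\ref{structure}, only the spaces $L(A)$ now matter. There can be too many subspaces with support of size $2/p$ for a union bound. We describe $L(A)$ by a few vertices instead, in the manner of sample compression in learning theory. A \emph{description} is a pair $(S,R)$ of disjoint vertex sets, each of size at most $2/p$. It defines the space
\[U(S,R)=\{x:\ \supp x\subseteq S,\ (Mx)_v=0\text{ for all }v\in R\},\]
which depends only on the edges between $S$ and $R$.

Assume the conclusion of Proposition~\ref{structure}, and let $A$ be small. Put $S=\supp L(A)$ and $s=\dim L(A)$, and write $|S|=s+j$. A vector of $K(A)$ supported in $S$ has weight at most $\varepsilon n$, and so lies in $L(A)$. Hence $L(A)$ is the kernel of $M[V\setminus A,S]$. Choosing a basis among the rows of this matrix, we obtain
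\begin{equation}\label{describe}
L(A)=U(S,R)\quad\text{for some }R\subseteq V\setminus A\text{ with }|R|=j.
\end{equation}
The number of descriptions with $|S|+|R|\le m$ is at most
\begin{equation}\label{count}
d^m(1+1/d)^{2n}\le d^me^{2/p}.
\end{equation}
In particular, there are at most $d^{5/p}=e^{o(n)}$ descriptions in all.

\begin{LEM}\label{onepart}
For every fixed $\eta>0$, a.a.s.\ every small set $A$ satisfies
\[p\dim L(A)\le\lambda+(1+\eta)\delta.\]
\end{LEM}
\begin{proof}
Fix a description $(S,R)$ with $|R|=j$, $|S|=s+j$ and $ps>\lambda+(1+\eta)\delta$. Expose the edges between $S$ and $R$, and suppose that $U=U(S,R)$ has dimension $s$ and support $S$. The number $Z$ of vertices outside $R\cup\sigma(U)$ has distribution $\mathrm{Bin}(n-s-2j,q(U))$. If $\sigma(U)$ lies in a small set, then $Z\ge(\frac23-\frac8d)n$. By~\eqref{describe}, it suffices to show that a.a.s.\ this happens for no description.

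If $p(s+2j)>(1+\eta)\lambda$, then $ps\ge(1+\eta/2)\lambda$ or $pj\ge\eta\lambda/4$. In both cases Lemma~\ref{qU}(ii) gives $q(U)\le\frac23-\Omega(1)$. The probability is then $e^{-\Omega(n)}$, and there are only $e^{o(n)}$ descriptions.

By~\eqref{count}, at most $\exp((1+\eta+o(1))n\delta^2)$ descriptions have $p(s+2j)\le(1+\eta)\lambda$. For these we use $q(U)\le a=\frac23e^{-(1+\eta)\delta}$. Put $b=\frac23-\frac8d$. Both $a$ and $b$ tend to $\frac23$, and $b-a\sim\frac23(1+\eta)\delta$. The Chernoff bound in its relative entropy form gives
\[
\PP(Z\ge bn)\le\exp\Bigl(-(1+o(1))\frac{n(b-a)^2}{2\cdot\frac23\cdot\frac13}\Bigr)=\exp\bigl(-((1+\eta)^2+o(1))n\delta^2\bigr).
\]
As $n\delta^2\to\infty$, the union bound tends to zero.
\end{proof}

\begin{LEM}\label{twoparts}
A.a.s.\ every two disjoint small sets $A,A'$ satisfy
\[p^2\dim L(A)\dim L(A')\le\frac{200\ln d}{d}.\]
\end{LEM}
\begin{proof}
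Fix descriptions $(S,R)$ and $(S',R')$ with $S\cap S'=\emptyset$. Expose the edges between $S$ and $R$ and between $S'$ and $R'$. Let $U,U'$ be the resulting spaces, of dimensions $s,s'\le2/p$. At least $n/2$ vertices lie outside $S\cup R\cup S'\cup R'$. Since $S$ and $S'$ are disjoint, each of these vertices independently lies in $\sigma(U)\cap\sigma(U')$ with probability
\[(1-q(U))(1-q(U'))\ge(1-e^{-ps})(1-e^{-ps'})\ge p^2ss'/9.\]
If $p^2ss'>200(\ln d)/d$, then $\sigma(U)$ and $\sigma(U')$ are disjoint with probability at most $\exp(-np^2ss'/18)\le d^{-11/p}$. There are at most $d^{10/p}$ pairs of descriptions, so the lemma follows from~\eqref{describe}.
\end{proof}

To show that Lemma~\ref{onepart} is sharp, we need a set with an unusually small neighborhood. Let $z(S)$ be the number of vertices outside $S$ with no neighbor in $S$. We bound the maximum of $z$ by a comparison of Sudakov--Fernique type. The method, a smooth approximation of the maximum combined with Lindeberg's replacement argument, follows Chatterjee~\cite{Cha1,Cha2}.

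\begin{LEM}\label{nbhd}
Suppose that $p\to0$ and that $s$ is an integer with $s\sim\lambda/p$. Then a.a.s.\ some set $S$ of $s$ vertices satisfies
\[z(S)\ge(1-p)^sn+\bigl(\tfrac23-o(1)\bigr)\delta n.\]
\end{LEM}
\begin{proof}
Put $q=(1-p)^s$, so that $q\to\frac23$. Fix disjoint sets $B_1,\dots,B_s$ of size $b=\lfloor d/\ln d\rfloor$. Their union $B$ has size $o(n)$. Let $W=V\setminus B$ and $N=|W|$. Let $\mathcal S$ be the family of sets consisting of one vertex from each $B_i$, and put $\Lambda=\ln|\mathcal S|=s\ln b\sim n\delta^2$.

For each $v\in W$ we define two random vectors $\xi_v,\zeta_v\in[-1,1]^{\mathcal S}$. Let $\xi_v(S)=1-q$ if $v$ has no neighbor in $S$, and $\xi_v(S)=-q$ otherwise. To define $\zeta_v$, choose a uniform index $i(v)\in\{1,\dots,s\}$ and uniform signs $\epsilon_{v,u}\in\{\pm1\}$ for $u\in B$, all independently of each other and of $G$. Let $\zeta_v(S)=\sqrt{q(1-q)}\,\epsilon_{v,u}$, where $u$ is the vertex of $S$ in $B_{i(v)}$. All these vectors are independent and have mean zero. If $|S\cap S'|=xs$, then by convexity in $x\in[0,1]$,
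\begin{equation}\label{cov}
\EE[\xi_v(S)\xi_v(S')]=q^2(q^{-x}-1)\le xq(1-q)=\EE[\zeta_v(S)\zeta_v(S')],
\end{equation}
with equality when $S=S'$.

Let $\beta=\delta^{2/3}$ and $f(y)=\beta^{-1}\ln\sum_{S\in\mathcal S}e^{\beta y(S)}$. Then $0\le f(y)-\max_Sy(S)\le\Lambda/\beta$, and the off-diagonal second derivatives of $f$ are nonpositive. The third derivative of $f$ in a direction $g\in[-1,1]^{\mathcal S}$ is $\beta^2$ times the third central moment of $g$ under a probability measure on $\mathcal S$, so its absolute value is at most $8\beta^2$. By Taylor's theorem and~\eqref{cov},
\[\EE f(y+\xi_v)\ge\EE f(y+\zeta_v)-3\beta^2\qquad\text{for every }y\in\mathbb R^{\mathcal S}.\]
Replacing the vectors one at a time, we get
\begin{equation}\label{compare}
\EE\max_S\sum_{v\in W}\xi_v(S)\ge\EE\max_S\sum_{v\in W}\zeta_v(S)-\frac\Lambda\beta-3N\beta^2.
\end{equation}
The last two terms are $O(\delta^{4/3}n)=o(\delta n)$.

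The maximum on the right of~\eqref{compare} equals
\[\sqrt{q(1-q)}\ \sum_{i=1}^s\ \max_{u\in B_i}\sum_{v:\,i(v)=i}\epsilon_{v,u}.\]
Given the indices $i(v)$, the $i$th term is the maximum of $b$ independent simple random walks. Their common length is binomial with mean $m=N/s\sim d/\lambda$, and so is $(1+o(1))m$ with probability $1-o(1)$. Since $\ln b=O(\ln m)$, the moderate deviation estimate for the binomial distribution shows, for fixed $a\in(0,1)$, that one such walk ends above $a\sqrt{2m\ln b}$ with probability $b^{-a^2+o(1)}$. So the $i$th term exceeds this value with probability $1-o(1)$. Its negative part has expectation at most $\sqrt m$, by comparison with a single walk. The right side of~\eqref{compare} is therefore at least
\[(1-o(1))\sqrt{\tfrac29}\cdot s\sqrt{2m\ln b}-o(\delta n)=\bigl(\tfrac23-o(1)\bigr)\delta n.\]

Changing one $\xi_v$ changes the maximum on the left of~\eqref{compare} by at most one, and $\sqrt n=o(\delta n)$. By Azuma's inequality, a.a.s.\ there is $S\in\mathcal S$ such that at least $qN+(\frac23-o(1))\delta n$ vertices of $W$ have no neighbor in $S$. Fix such an $S$, and only now expose the edges inside $B$. The number of vertices of $B\setminus S$ with no neighbor in $S$ has distribution $\mathrm{Bin}(|B|-s,q)$, and is a.a.s.\ at least $q|B|-o(\delta n)$.
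\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We begin with the upper bound in~\eqref{goal}. Take the partition in Proposition~\ref{structure}(ii), ordered so that the numbers $s_i=\dim L(A_i)$ satisfy $s_1\ge s_2\ge s_3$. Then
\[n-3\rw(G)\le s_1+s_2+s_3+18.\]
If $ps_1\le\lambda/3$, we are done. Otherwise Lemma~\ref{twoparts} gives $p(s_2+s_3)=O(\delta^2)=o(\delta)$, and Lemma~\ref{onepart}, with $\eta/2$ in place of $\eta$, gives the bound.

For the lower bound, suppose that a set $S$ of size $s$ has $z(S)\ge2n/3+s$. The space $U_1$ of all vectors supported in $S$ has dimension $s$, and $|\sigma(U_1)|=n-z(S)\le n/3-s$. Lemma~\ref{three}(ii) with $U_2=\{0\}$ then gives $n-3\rw(G)\ge s-2$. It remains to find such a set with $s$ large enough. Put $\ell=-\ln(1-p)$, so that $1/p-1\le1/\ell\le1/p$.

If $p\ge\delta$, let $s=\lfloor\lambda/\ell\rfloor-1\ge(\lambda+\delta)/p-4$, and fix any set $S$ of this size. As $(1-p)^s\ge\frac23(1+p)$, the binomial variable $z(S)$ has mean at least $\frac23n+\frac23\delta n-s$. Since $s+\sqrt n=o(\delta n)$, a.a.s.\ $z(S)\ge2n/3+s$.

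If $p<\delta$, then $p\to0$. Let
\[s=\Bigl\lfloor\frac{\lambda+(1-\eta)\delta}{\ell}\Bigr\rfloor\ge\frac{\lambda+(1-\eta)\delta}p-2.\]
Then $(1-p)^s\ge\frac23-\frac23(1-\eta)\delta$. By Lemma~\ref{nbhd}, a.a.s.\ some set $S$ of size $s$ has
\[z(S)\ge\tfrac23n+\bigl(\tfrac23\eta-o(1)\bigr)\delta n\ge\tfrac23n+s.\]
This proves~\eqref{goal}.
\end{proof}

\end{document}
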